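\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qd}{Q^{\mathrm{dq}}}
\newcommand{\Qv}{Q^{\mathrm{vq}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normdp}[1]{\norm{#1}_{d/(d+p)}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The coefficient and the moment condition\\ in the dual Zador theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Wilbertz showed that the optimal $L^p$ dual quantization error in
$\R^d$ obeys Zador's formula, with a coefficient $\Qd$ in place of the Voronoi
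coefficient $\Qv$. They conjectured that $\Qd/\Qv\to1$ as $d\to\infty$. We prove
this conjecture, uniformly over all norms and all $p>0$, and find the worst-case
speed of convergence: for fixed $p\ge1$, the supremum of the ratio over all norms
is $1+(\log d+O(1))/d$. The Euclidean norm has this behaviour. For the maximum
norm the correction is asymptotically at most half as large, and no triangulation
is asymptotically optimal in high dimension. For $p<1$ the two coefficients are
equal. We also determine exactly which moment conditions of the form
$\E\norm X^p\psi(\norm X)<\infty$, with $\psi$ non-decreasing, imply the sharp rate.
\end{abstract}

\noindent{\em Keywords: dual quantization, Zador's Theorem, quantization
coefficient, high dimension, Poisson process, Delaunay triangulation.}

\section{Introduction}

Dual quantization, introduced by Pag\`es and Wilbertz (see~\cite{PW12}), rounds a
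point $\xi\in\R^d$ to a random point of a grid whose mean is $\xi$. Since the
rounding has no bias, it gives second order cubature formulas on any grid
surrounding the distribution, and it is adapted to the convex order~\cite{JP}.
This paper measures what unbiasedness costs compared with rounding to the
nearest neighbour.

Fix a norm $\norm\cdot$ on $\R^d$ and $p\in(0,\infty)$. A {\em splitting} of $\xi$
on a locally finite set $\Gamma$ is a finitely supported family of weights
$w_x\ge0$, $x\in\Gamma$, with $\sum w_x=1$ and $\sum w_x\,x=\xi$. The local dual
quantization error is
\[
F_p(\xi;\Gamma)=\inf\Big\{\Big(\sum_{x}w_x\norm{x-\xi}^p\Big)^{1/p}:\
w\text{ is a splitting of $\xi$ on }\Gamma\Big\},
\]
with $\inf\emptyset=+\infty$. The extended error $\bar F_p(\xi;\Gamma)$ equals
$F_p(\xi;\Gamma)$ on $\conv(\Gamma)$ and $\dist(\xi,\Gamma)$ elsewhere. For a finite
measure $\mu$, the Voronoi, extended dual and dual error moduli are
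\begin{gather*}
e_{n,p}(\mu)=\inf_{|\Gamma|\le n}\norm{\dist(\cdot,\Gamma)}_{L^p(\mu)},\\
\bar d_{n,p}(\mu)=\inf_{|\Gamma|\le n}\norm{\bar F_p(\cdot\,;\Gamma)}_{L^p(\mu)},
\qquad
d_{n,p}(\mu)=\inf_{|\Gamma|\le n}\norm{F_p(\cdot\,;\Gamma)}_{L^p(\mu)}.
\end{gather*}
They satisfy $e_{n,p}\le\bar d_{n,p}\le d_{n,p}$. The moduli of a random vector
are those of its law. With $U$ uniform on $[0,1]^d$, the two quantization
coefficients are
\[
\Qv=\Qv_{\norm\cdot,p,d}=\inf_{n\ge1}n^{1/d}e_{n,p}(U),\qquad
\Qd=\Qd_{\norm\cdot,p,d}=\inf_{n\ge1}n^{1/d}d_{n,p}(U).
\]
Both are positive and finite. They govern the following sharp rates.

\begin{thm}[Zador; Pag\`es--Wilbertz]\label{thm:known}
Let $\mu$ be a finite measure with a finite moment of some order $p'>p$, and let
$h$ be the density of its absolutely continuous part.

\noindent$(a)$ {\rm(See \cite{GL}, and \cite{LP} for the full range of $p$.)} If
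$p>0$, then $n^{1/d}e_{n,p}(\mu)\to\Qv\normdp h^{1/p}$.

\noindent$(b)$ {\rm(\cite[Theorem~2]{PW}.)} If $p\ge1$, then
$n^{1/d}\bar d_{n,p}(\mu)\to\Qd\normdp h^{1/p}$. The same holds for $d_{n,p}$ if
$\mu$ has compact support.
\end{thm}

In~\cite{PW} the coefficient $\Qd$ is computed for $d=1$. For $\ell^r$-norms with
$r\le p$ it is bounded by means of product grids, which lose a constant factor
as $d\to\infty$. The last section of that paper conjectures that $\Qd/\Qv\to1$.

The quadratic Euclidean case is understood, under another name. There $(\Qd)^2$
is Gruber's Delone triangulation number $\mathrm{del}_d$ from the approximation
of convex bodies by inscribed polytopes~\cite{Gr}. The estimates of Mankiewicz
and Sch\"utt~\cite{MS} imply the conjecture for the Euclidean norm and $p\le2$,
with an error $O(\log d/d)$. Chen~\cite{Ch} gave a lower bound on
$\mathrm{del}_d$ of Coxeter--Few--Rogers type, which shows that this order is
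right for $p=2$. We claim no novelty for these cases. See~\cite{GHK} for recent
work on the related Laguerre--Delone number. These results rest on the fact that
quadratic Euclidean splittings come from a triangulation. We shall see that
optimal splittings for other norms can be far from doing so.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:tools}
contains two lemmas on random grids. Upper bounds on $\Qd$ are proved in
Section~\ref{sec:upper} and lower bounds in Section~\ref{sec:lower}.
Section~\ref{sec:rate} treats the range $p<1$ and the moment condition.

\medskip
\noindent{\sc Notations}: $\bullet$ $\lambda_d$ is Lebesgue measure, $|A|$ is the
cardinality of $A$, and $\normdp h=(\int h^{d/(d+p)}d\lambda_d)^{1+p/d}$. We write
$F^p$ for $(F_p)^p$, and likewise for the other errors.

\noindent$\bullet$ $B$ is the closed unit ball of $\norm\cdot$ and $v=\lambda_d(B)$.
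The symmetric probability measure $\sigma$ on $\partial B$ is defined by
$\int f\,d\lambda_d=v\,d\int_{\partial B}\int_0^\infty f(r\theta)\,r^{d-1}dr\,\sigma(d\theta)$.

\noindent$\bullet$ $|\cdot|_2$ and $|\cdot|_\infty$ are the Euclidean and maximum
norms, and $\kappa=\max\{\norm x:|x|_\infty\le1\}$. Cubes have edges parallel to
the axes. ``Periodic'' means $\Z^d$-periodic.

\section{Main results and the price of unbiasedness}\label{sec:main}

\subsection{Main results}

We normalize the coefficient as one does a covering density:
\[
\Theta=\Theta_{\norm\cdot,p,d}=v\,\big(\Qd_{\norm\cdot,p,d}\big)^d .
\]
This number is non-decreasing in $p$ and does not change when the norm is
multiplied by a constant.

\begin{thm}[Dual quantization coefficient]\label{thm:coef}
$(a)$ For every $d\ge1$ and every norm on $\R^d$,
\[
\Theta\le d+1\quad\text{if }p\le d,\qquad\qquad
\Theta\le 11\,d\log(8d)\quad\text{for all }p.
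\]
$(b)$ For the Euclidean norm, every $d\ge1$ and every $p\ge1$,
\[
\Theta\ge\frac{d+1}{4e^4}.
\]
$(c)$ For the maximum norm and every $p\ge1$, there is $d_0(p)$ such that
\[
\Theta\le33\,\sqrt d\,\log d\qquad\text{for }d\ge d_0(p).
\]
$(d)$ If $0<p<1$, then $\Qd=\Qv$ for every $d$ and every norm.
\end{thm}

The second theorem replaces the moment of order $p'>p$ in
Theorem~\ref{thm:known}$(b)$ by the weakest possible assumption of its kind.

\begin{thm}[Sharp rate]\label{thm:rate}
Fix $d\ge1$, $p>0$ and a norm. Let $\psi:[0,\infty)\to[1,\infty)$ be
non-decreasing. The following are equivalent.

\smallskip
\noindent$(i)$ $\displaystyle\int_1^\infty\psi(t)^{-d/p}\,\frac{dt}t<\infty$.

\smallskip
\noindent$(ii)$ Every random vector $X$ with $\E\,\norm X^p\psi(\norm X)<\infty$ satisfies
\[
\lim_{n\to\infty}n^{1/d}\,\bar d_{n,p}(X)=\Qd\,\normdp h^{1/p}<\infty,
\]
where $h$ is the density of the absolutely continuous part of its law.
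\end{thm}

For instance, $\E\,\norm X^p\log^\beta(e+\norm X)<\infty$ is a sufficient condition
if and only if $\beta>p/d$. For the Voronoi modulus, conditions weaker than a
moment of order $p'>p$ can be found in \cite{DV,LP,Ay}. The additional
difficulty in the dual setting, pointed out in~\cite{PW}, is that adding points
to a grid can increase $\bar F_p$.

\subsection{How many more points does dual quantization need?}

By Theorem~\ref{thm:known}, to reach a given small error for a non-singular law,
dual quantization needs asymptotically $(\Qd/\Qv)^d$ times as many points as
Voronoi quantization. For $p\ge1$, the classical ball bound and random quantizer
bound \cite[Sections~8 and~9]{GL} read
\[
\Big(\frac d{d+p}\Big)^{d/p}\le v\,(\Qv)^d\le\Big(\int_0^\infty t^{p/d}e^{-t}dt\Big)^{d/p}.
\]
The left side is at least $1/e$, and the right side is at most $1$ when $p\le d$.
Hence Theorem~\ref{thm:coef} has the following consequence.

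\begin{cor}\label{cor}
For every $d\ge1$, every $p>0$ and every norm,
\[
1\le\frac{\Qd}{\Qv}\le\big(30\,d\log(8d)\big)^{1/d}.
\]
In particular, the conjecture of~\cite{PW} holds uniformly in the norm and in
$p$. For $1\le p\le d$,
\[
\frac{d+1}{4e^4}\le\sup_{\norm\cdot}\Big(\frac{\Qd}{\Qv}\Big)^d\le e\,(d+1),
\qquad\text{so that}\qquad
\sup_{\norm\cdot}\frac{\Qd}{\Qv}=1+\frac{\log d+O(1)}d ,
\]
and the Euclidean norm has the same expansion. For the maximum norm and fixed
$p\ge1$, on the other hand, $\Qd/\Qv\le1+(\frac12+o(1))\frac{\log d}d$.
\end{cor}

So for $p\le d$, unbiasedness costs at most $\log_2d+O(1)$ bits for the whole
vector, and this is best possible when $p\ge1$. It also follows that
$\Qd=v^{-1/d}(1+O(\log d/d))$ for all norms and all $p\ge1$. For $\ell^r$-norms
this turns the bound $O(d^{1/r})$ of \cite[Proposition~1]{PW} into an asymptotic
equivalent, without the restriction $r\le p$.

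\begin{remark}
By Theorem~\ref{thm:coef}$(d)$, the one-dimensional formula
$\Qd=(2^{p+1}/(p+2))^{1/p}\Qv$ of \cite[Theorem~2$(c)$]{PW} must be read for
$p\ge1$ only. When $p<1$, splitting a real number between its two neighbours is
not always optimal.
\end{remark}

\section{Basic properties and random grids}\label{sec:tools}

\subsection{Local properties}

The function $F_p(\xi;\Gamma)$ is non-increasing in $\Gamma$ and non-decreasing in
$p$. It is invariant under translations of $(\xi,\Gamma)$ and homogeneous of
degree one. We use three further facts.

\smallskip
\noindent(P1) {\em If $\Gamma$ is finite and $\xi\in\conv(\Gamma)$, some optimal
splitting is supported by at most $d+1$ affinely independent points.} Indeed the
cost is linear on the polytope of splittings, and the extreme points of this
polytope have that property.

\smallskip
\noindent(P2) {\em If $\xi$ lies in a cube of edge-length $a$ with vertices in
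$\Gamma$, then $F_p(\xi;\Gamma)\le\kappa a$.}

\smallskip
\noindent(P3) {\em Suppose that $\xi$ is interior to a simplex whose vertices
support an optimal splitting. Let $\ell$ be the affine function equal to
$\norm{\cdot-\xi}^p$ at these vertices. Then $\ell(\xi)=F^p(\xi;\Gamma)$, and}
\[
\norm{y-\xi}^p<\ell(y)\ \Longrightarrow\ F_p(\xi;\Gamma\cup\{y\})<F_p(\xi;\Gamma).
\]
Indeed, the mean of $\ell$ under any splitting of $\xi$ is $\ell(\xi)$. Since $\xi$
is interior, there is a splitting on $y$ and the vertices that gives $y$ a
positive weight. Its cost is strictly less than $\ell(\xi)$.

\subsection{Two lemmas on random grids}

A random locally finite set is {\em homogeneous} if its law is translation
invariant. Its intensity is its mean number of points per unit volume.

\begin{lemma}[Transfer]\label{lem:transfer}
If $\Gamma$ is homogeneous with intensity at most $\gamma\in(0,\infty)$, then
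$(\Qd)^p\le\gamma^{p/d}\,\E F^p(0;\Gamma)$.
\end{lemma}

\begin{proof}
Let $M>0$ and $\Gamma'=\Gamma\cup M(\Z^d+U)$, with $U$ independent of $\Gamma$. This
set is homogeneous with intensity at most $\gamma'=\gamma+M^{-d}$. For $R\ge M$ put
$f_R=\E F^p(0;\Gamma'\cap[-R,R]^d)$. By (P2) and dominated convergence,
$f_R\to\E F^p(0;\Gamma')\le\E F^p(0;\Gamma)$ as $R\to\infty$.

Let $\Gamma_T=\Gamma'\cap[-R,T+R]^d$. By scaling and the definition of $\Qd$ as an
infimum,
\[
T^{-d}\int_{[0,T]^d}F^p(\xi;\Gamma_T)\,d\xi\ge(\Qd)^p\,T^p\,|\Gamma_T|^{-p/d}.
\]
The left side has expectation at most $f_R$. Jensen's inequality therefore gives
$f_R\ge(\Qd)^p\,\gamma'^{-p/d}\,(T/(T+2R))^p$. Let $T$, then $R$, then $M$ tend to
infinity.
\end{proof}

The next statement is a Poisson form of the sampling lemma of G\"artner and
Welzl~\cite{GW}. The idea goes back to Efron's identity~\cite{Ef}.

\begin{lemma}[Sampling]\label{lem:sampling}
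Let $\Pi$ be a Poisson process of intensity $\gamma$ on a bounded Borel set $W$.
Let $G$ be a measurable $[0,\infty]$-valued function of the finite subsets of
$W$, non-increasing for inclusion. Assume that every finite $S\subset W$ has a
subset $S'$ with $|S'|\le d+1$ and $G(S')=G(S)$. Then
\[
\gamma\;\E\,\lambda_d\big(\{y\in W:\ G(\Pi\cup\{y\})<G(\Pi)\}\big)\le d+1 .
\]
\end{lemma}

\begin{proof}
The Mecke equation \cite[Theorem~4.1]{LaPe} states that
$\E\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})=\gamma\int_W\E f(y,\Pi)\,dy$ for measurable
$f\ge0$. So the left side is the mean number of $x\in\Pi$ with
$G(\Pi)<G(\Pi\setminus\{x\})$. Every such $x$ lies in $\Pi'$, since otherwise
$G(\Pi\setminus\{x\})\le G(\Pi')=G(\Pi)$.
\end{proof}

\section{Upper bounds for the coefficient}\label{sec:upper}

\subsection{Arbitrary norms}

The first bound in Theorem~\ref{thm:coef}$(a)$ follows from monotonicity in $p$,
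Lemma~\ref{lem:transfer} with $p=d$, and the next proposition. The point is that
the region where a new point would improve the splitting is at least as large as
the ball of radius $F_d$.

\begin{prop}[Poisson grid]\label{prop:poisson}
Let $\Pi$ be a Poisson process of intensity $1$ on $\R^d$. For every norm,
$v\,\E F^d(0;\Pi)\le d+1$.
\end{prop}

\begin{proof}
Let $R>0$, $G(S)=F^d(0;S)$ and $a=a_R=G(\Pi\cap RB)$. By (P1),
Lemma~\ref{lem:sampling} applies with $W=RB$ (take $S'=\emptyset$ if $G(S)=\infty$).

Suppose that $2a\le R^d$. Almost surely, any $d$ points of $\Pi$ are linearly
independent. The optimal splitting given by (P1) then has $d+1$ positive weights,
so $0$ is interior to the corresponding simplex and $a>0$. The affine function in
(P3) has the form $\ell(y)=a+\ip uy$. Adding any point of
\[
C=\{y\in RB:\ \norm y^d<a+\ip uy\}
\]
strictly decreases $G$.

We claim that $\lambda_d(C)\ge va$. The set $C$ is convex and contains $0$. Let
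$r(\theta)\le R$, $\theta\in\partial B$, be its radial function. Take $\theta$ with
$t=\ip u\theta\ge0$ and write $r_\pm=r(\pm\theta)$, so that $r_+\ge r_-$. If $r_+=R$,
then $r_+^d\ge2a$. Otherwise $r_\pm^d=a\pm t\,r_\pm$, and
\[
r_+^d+r_-^d=2a+t\,(r_+-r_-)\ge2a .
\]
Since $\sigma$ is symmetric, $\lambda_d(C)=v\int r(\theta)^d\sigma(d\theta)\ge va$.

Lemma~\ref{lem:sampling} now yields $v\,\E\big[a_R\mathbf 1_{\{2a_R\le R^d\}}\big]\le d+1$.
Almost surely $\Pi$ meets every open orthant, so $a_R$ is finite for large $R$,
and it decreases to $F^d(0;\Pi)$. Fatou's lemma concludes the proof.
\end{proof}

For the bound that is uniform in $p$ we follow Rogers' method for
coverings~\cite{Ro}: draw random points, then repair the places where they fail.
The second bound in Theorem~\ref{thm:coef}$(a)$ follows by applying
Lemma~\ref{lem:transfer} to $\Gamma+U$, with $\Gamma$ as below. The assumption on $B$
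is met after multiplying the norm by a constant.

\begin{prop}[Uniform bound]\label{prop:uniform}
Assume $B\subset(-\frac14,\frac14)^d$. There is a periodic set $\Gamma$, with $n$
points in $[0,1)^d$, such that $n\,v\,F_p(\xi;\Gamma)^d\le11\,d\log(8d)$ for all
$\xi\in\R^d$ and all $p>0$.
\end{prop}

\begin{proof}
{\sc Step 1} (Random points). Put $\eta=1/(4d)$ and $N=4d\log(3/\eta^2)$. Let $\Pi$
be the periodic extension of a Poisson process of intensity $N/v$ on $[0,1)^d$.
Its restriction to any translate of $B$ is a Poisson process. Call $\xi$
{\em safe} if
\[
\xi+\eta B\subset\conv\big(\Pi\cap(\xi+B)\big).
\]
Let $\mathcal N$ be an $\eta$-net of the unit sphere of the dual norm, with
$|\mathcal N|\le(3/\eta)^d$. For $u\in\mathcal N$ let $B_u=\{z\in B:\ip uz\ge2\eta\}$.
If $\Pi$ meets every $\xi+B_u$, then the support function of $(\Pi-\xi)\cap B$ is at
least $\eta$ on the dual unit sphere, so $\xi$ is safe.

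Choose $z_u\in B$ with $\ip u{z_u}=1$. The cap $B_u$ contains
$2\eta z_u+(1-2\eta)\{z\in B:\ip uz\ge0\}$, so its volume is at least
$(1-2\eta)^dv/2\ge v/4$. Hence each $\xi$ is unsafe with probability at most
$(3/\eta)^de^{-N/4}=\eta^d$. Let $\delta$ be the volume of the unsafe part of
$[0,1)^d$. Since $\E\,\delta\le\eta^d$, we can fix a realization with
\begin{equation}\label{eq:count}
\big|\Pi\cap[0,1)^d\big|+\frac{2d\,\delta}{\eta^dv}\le\frac{N+2d}v .
\end{equation}

\noindent{\sc Step 2} (Repair). Let $D$ be the set of $\xi$ such that $\xi+\eta B$
contains no safe point. If $\xi\notin D$, then $\xi$ is in the convex hull of
points of $\Pi$ at distance at most $1+\eta$ from it.

In the torus $\R^d/\Z^d$, choose a maximal subset $A$ of $D$ with mutual
distances greater than $2\eta$. The balls $a+\eta B$, $a\in A$, are disjoint and
consist of unsafe points, so $|A|\le\delta/(\eta^dv)$. The balls $a+2\eta B$ cover
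$D$. Let $b_1,\dots,b_d$ be an Auerbach basis, so that $\norm{b_i}=1$ and
$B\subset d\conv\{\pm b_i\}$. The $2d$ points $a\pm b_i/2$ have a convex hull
containing $a+2\eta B$, and they lie within $\frac12+2\eta\le1$ of every point of
this ball.

Let $\Gamma$ consist of $\Pi$ and all these points, repeated periodically. Then
$F_p(\cdot\,;\Gamma)\le1+\eta$ everywhere, and $nv\le N+2d$ by~\eqref{eq:count}. Finally,
\[
(1+\eta)^d(N+2d)\le e^{1/4}\,d\,(8\log d+4\log48+2)\le11\,d\log(8d).\qedhere
\]
\end{proof}

\subsection{The maximum norm}

For the cube, about $\sqrt d\log d$ diagonal shifts of the cubic lattice, in the
manner of dithered scalar quantization, remove almost all of the bias. A sparse
random grid removes the rest while carrying little weight.

\begin{proof}[Proof of Theorem~\ref{thm:coef}$(c)$]
Here $B=[-1,1]^d$, $v=2^d$ and $\kappa=1$. Let $d\ge2$,
$k=\lceil12\sqrt d\log d\rceil$ and $r=d^{3/d}$. Set
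\[
\Lambda=\bigcup_{i=0}^{k-1}\Big(2\Z^d+\frac{2i}k(1,\dots,1)+2U\Big),
\]
and let $\Pi$ be an independent Poisson process of intensity $1/v$. The set
$\Gamma=\Lambda\cup\Pi$ is homogeneous with intensity $(k+1)/v$.

\smallskip
\noindent{\sc Step 1} (Bias of the lattice part). The $i$-th translate of $2\Z^d$
has exactly one point $z_i$ in $[-1,1)^d$. In each coordinate, the points
$z_0,\dots,z_{k-1}$ take the $k$ values $t+2l/k$, $0\le l<k$, for some
$t\in[-1,-1+2/k)$. Their mean $b=\frac1k\sum z_i$ therefore satisfies
$|b|_\infty\le1/k$. Put
\[
y=-\frac k{4\sqrt d}\,b,\qquad\text{so that}\qquad|y|_2\le\tfrac14 .
\]

\noindent{\sc Step 2} (The random points surround $y$). Condition on $U$. Apply
Lemma~\ref{lem:sampling} with $W=rB$, taking for $G(S)$ the Euclidean distance
from $y$ to $\conv(S)$, with $G(\emptyset)=\infty$. Its hypothesis holds by
Carath\'eodory's theorem.

Suppose that $0<G(S)<\infty$. Let $\pi$ be the point of $\conv(S)$ nearest to $y$,
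and let $u=(y-\pi)/|y-\pi|_2$. Adding a point $x$ with $\ip u{x-\pi}>0$ strictly
decreases $G$. Since $\ip u\pi<\ip uy\le\frac14$, this is the case whenever
$\ip ux\ge\frac14$. For $Z$ uniform on $B$, the variable $\ip uZ$ is symmetric, with
second moment $\frac13$ and fourth moment at most $\frac13$. The Paley--Zygmund
inequality gives
\[
\Prob\big(\ip u{rZ}\ge\tfrac14\big)\ge\tfrac12\,\Prob\big(\ip uZ^2\ge\tfrac1{12}\big)
\ge\tfrac12\cdot\tfrac9{16}\cdot\tfrac13=\tfrac3{32}.
\]
So whenever $G(S)>0$, including for $S=\emptyset$, the points that decrease $G$
have volume at least $\frac3{32}r^dv$. Since $r^d=d^3$, the lemma yields
\[
\Prob\big(y\notin\conv(\Pi\cap rB)\big)\le11\,(d+1)\,d^{-3}.
\]

\noindent{\sc Step 3} (Cost). Let $\alpha=4\sqrt d/(k+4\sqrt d)$. Then
$(1-\alpha)b+\alpha y=0$ and $\alpha\le1/(3\log d)$. If $y\in\conv(\Pi\cap rB)$, we obtain
a splitting of $0$ with weight $1-\alpha$ in $B$ and weight $\alpha$ in $rB$. In any
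case $F_p(0;\Gamma)\le2$ by (P2). Hence, for fixed $p$ and $d\to\infty$,
\[
\E F^p(0;\Gamma)\le1+\frac{d^{3p/d}-1}{3\log d}+\frac{11\cdot2^p(d+1)}{d^3}
=1+\frac{p+o(1)}d .
\]
By Lemma~\ref{lem:transfer},
$\Theta\le(k+1)\big(\E F^p(0;\Gamma)\big)^{d/p}\le(12e+o(1))\sqrt d\log d$, and $12e<33$.
\end{proof}

\section{Lower bounds for the coefficient}\label{sec:lower}

\subsection{Splittings induced by a triangulation}

\begin{prop}[Triangulations]\label{prop:hat}
Let $\Gamma$ be periodic with $n$ points in $[0,1)^d$. Consider a locally finite
periodic tiling of $\R^d$ by simplices with vertices in $\Gamma$. Let
$(w_x(\xi))_{x\in\Gamma}$ be the barycentric coordinates of $\xi$ in the simplex
containing it. For every norm and every $p>0$,
\[
\int_{[0,1]^d}\sum_xw_x(\xi)\norm{x-\xi}^p\,d\xi
\ge\frac{d(d+1)}{(d+p)(d+p+1)}\Big(\frac{d+1}{nv}\Big)^{p/d}
\ge\Big(\frac{d+1}{e^2nv}\Big)^{p/d}.
\]
\end{prop}

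\begin{proof}
Fix $x\in\Gamma$. The simplices with vertex $x$ span cones at $x$ with disjoint
interiors. So for $\sigma$-almost every $\theta$, the ray $\{x+r\theta:r>0\}$ meets at
most one of them. Let $r_x(\theta)$ be the value of $r$ at which it leaves that
simplex, and $r_x(\theta)=0$ if there is none. Along the ray, $w_x$ equals
$1-r/r_x(\theta)$ for $r<r_x(\theta)$ and vanishes afterwards. By periodicity and polar
integration, for every $q\ge0$,
\[
\int_{[0,1]^d}\sum_xw_x(\xi)\norm{x-\xi}^q\,d\xi
=\frac{n\,v\,d}{(d+q)(d+q+1)}\,M_{d+q},
\]
where
\[
M_s=\frac1n\sum_{x\in\Gamma\cap[0,1)^d}\int r_x(\theta)^s\,\sigma(d\theta).
\]
Taking $q=0$ gives $M_d=(d+1)/(nv)$. Taking $q=p$ and using Jensen's inequality
$M_{d+p}\ge M_d^{1+p/d}$ gives the first bound. The second follows from
$(1+p/d)^2\le e^{2p/d}$.
\end{proof}

\begin{remark}
The first bound is an equality for equally spaced points on the line. For every
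norm, splittings induced by periodic triangulations cannot do better than the
value $(d+1)/e^2$ for $\Theta$. By Theorem~\ref{thm:coef}$(c)$, for the maximum norm
and large $d$ they need at least $c\sqrt d/\log d$ times as many points as optimal
dual quantizers, where $c>0$ is an absolute constant.
\end{remark}

\subsection{The Euclidean norm}

For $p=2$ the optimal splitting is induced by the Delaunay triangulation, so
Proposition~\ref{prop:hat} applies directly. To reach $p=1$ we compare $F_1$ with
$F_2$. The loss depends on the Delaunay circumradii, which we control by adding
random points.

\begin{proof}[Proof of Theorem~\ref{thm:coef}$(b)$]
It suffices to treat $p=1$. Let $\Gamma_0$ be a grid of size $n_0$ with
$\varepsilon_0=\int_{[0,1]^d}F_1(\xi;\Gamma_0)\,d\xi<\infty$. We must show that
$v\,n_0\,\varepsilon_0^d\ge(d+1)/(4e^4)$.

\smallskip
\noindent{\sc Step 1} (A periodic random grid). Take an integer $k>\sqrt d$ and
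let $\Gamma_1=k^{-1}(\Gamma_0+\Z^d)$. This periodic set has at most $n=k^dn_0$ points
in $[0,1)^d$, and
\[
\int_{[0,1]^d}F_1(\xi;\Gamma_1)\,d\xi\le\varepsilon:=\varepsilon_0/k,\qquad
n\,\varepsilon^d=n_0\,\varepsilon_0^d .
\]
It contains a translate of $k^{-1}\Z^d$, so every open ball that avoids it has
radius less than $\frac12$. Let $\Pi$ be a Poisson process of intensity $n$ on
$[0,1)^d$, and let $\Gamma=\Gamma_1\cup(\Pi+\Z^d)$.

Triangulate the Delaunay cells of $\Gamma$ periodically, without new vertices. We
obtain a periodic tiling by simplices whose open circumscribed balls avoid
$\Gamma$. For $\xi$ in one of these simplices, let $c$ and $R=R(\xi)$ be the centre and
the radius of its ball. Put $u=c-\xi$, so that $|u|_2\le R$. For $x\in\Gamma$, the
inequality $|x-c|_2\ge R$ reads
\begin{equation}\label{eq:del}
|x-\xi|_2^2\ge R^2-|u|_2^2+2\ip u{x-\xi},
\end{equation}
with equality at the vertices of the simplex. So the barycentric splitting is
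optimal for $p=2$, and $F^2(\xi;\Gamma)=R^2-|u|_2^2$.

\smallskip
\noindent{\sc Step 2} (Comparison of $F_1$ and $F_2$). For $x\in\Gamma$ write
$z=x-c$. Then
\[
R^2|u+z|_2^2-\big(R^2+\ip uz\big)^2
=R^2|u|_2^2+R^2|z|_2^2-R^4-\ip uz^2
\ge\big(|z|_2^2-R^2\big)\big(R^2-|u|_2^2\big)\ge0 .
\]
Since $u+z=x-\xi$, this gives $R\,|x-\xi|_2\ge R^2-|u|_2^2+\ip u{x-\xi}$. Averaging
over an arbitrary splitting of $\xi$, we get
\begin{equation}\label{eq:12}
F^2(\xi;\Gamma)\le R(\xi)\,F_1(\xi;\Gamma)\le R(\xi)\,F_1(\xi;\Gamma_1).
\end{equation}

\noindent{\sc Step 3} (Circumradii). For fixed $\xi$, the function
$G(S)=F_2(\xi;\Gamma_1\cup(S+\Z^d))$ satisfies the hypothesis of
Lemma~\ref{lem:sampling} with $W=[0,1)^d$, because the optimum is attained on a
Delaunay simplex. Suppose that $\xi$ is interior to a simplex of our tiling. By
(P3) and~\eqref{eq:del}, adding any point of the open circumscribed ball strictly
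decreases $F_2(\xi;\Gamma)$. As $R<\frac12$, this ball has volume $vR^d$ modulo
$\Z^d$. For each realization this applies to almost every $\xi$. Integrating the
lemma over $\xi$ gives $n\,v\,\E\int_{[0,1]^d}R(\xi)^d\,d\xi\le d+1$, and hence
\begin{equation}\label{eq:R}
\E\int_{[0,1]^d}R(\xi)\,d\xi\le\rho:=\Big(\frac{d+1}{nv}\Big)^{1/d}.
\end{equation}

\noindent{\sc Step 4} (Conclusion). The barycentric weights satisfy
$\sum_xw_x(\xi)|x-\xi|_2\le F_2(\xi;\Gamma)$, and $\E\,|\Gamma\cap[0,1)^d|\le2n$.
Proposition~\ref{prop:hat} with $p=1$ and Jensen's inequality give
\[
\E\int_{[0,1]^d}F_2(\xi;\Gamma)\,d\xi\ge(2e^2)^{-1/d}\rho .
\]
By \eqref{eq:12}, \eqref{eq:R} and the Cauchy--Schwarz inequality, the left side
is at most $\sqrt{\rho\,\varepsilon}$. Therefore $\varepsilon^d\ge\rho^d/(4e^4)$, that is,
$v\,n\,\varepsilon^d\ge(d+1)/(4e^4)$.
\end{proof}

\section{The sharp rate under optimal moment conditions}\label{sec:rate}

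We begin with $p<1$. In this range a bias can be removed at almost no cost, by
putting a very small weight very far away.

\begin{prop}[Small exponents]\label{prop:small}
Let $0<p<1$ and $\E\norm X^p<\infty$. Then $\bar d_{n+2^d,p}(X)\le e_{n,p}(X)$ for
all $n\ge1$. If $X$ is bounded, then also $d_{n+2^d,p}(X)\le e_{n,p}(X)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a non-empty grid with $|\Gamma|\le n$. Take $R$ so large that
$\Gamma\subset[-R/2,R/2]^d$, and put $\Gamma_R=\Gamma\cup\{-R,R\}^d$. Let
$|\xi|_\infty\le R/2$ with $\xi\notin\Gamma$, and let $x$ be a nearest point of $\Gamma$.
With $t=R/(2|\xi-x|_\infty)$, the point $y=\xi+t(\xi-x)$ lies in $[-R,R]^d$, and
$\xi=(tx+y)/(1+t)$. Splitting $y$ on $\{-R,R\}^d$ gives
\[
F^p(\xi;\Gamma_R)\le\dist(\xi,\Gamma)^p+2(2\kappa)^p\,|\xi-x|_\infty R^{p-1}.
\]
The last term tends to $0$ as $R\to\infty$. It is at most
$2(2\kappa)^p|\xi-x|_\infty^p$, because $|\xi-x|_\infty\le R$. For $\xi\in\Gamma$ the error
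is zero, and for $|\xi|_\infty>R/2$ we have $\bar F_p(\xi;\Gamma_R)\le3\kappa|\xi|_\infty$.
Dominated convergence gives
$\limsup_R\E\bar F^p(X;\Gamma_R)\le\E\dist(X,\Gamma)^p$. If $X$ is bounded, then
$X\in\conv(\Gamma_R)$ for large $R$, so the same holds for $F^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}$(d)$]
By Proposition~\ref{prop:small} and Theorem~\ref{thm:known}$(a)$,
$\Qv\le\Qd\le\lim_n(n+2^d)^{1/d}e_{n,p}(U)=\Qv$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{thm:rate}. Write $K_j=[-2^j,2^j]^d$.
The first is a variant of the firewall lemma of~\cite{PW} and rests on the same
idea.

\begin{lemma}[Confinement]\label{lem:confine}
Let $p\ge1$, $m\ge0$ and $\varepsilon>0$. There is a finite set $\Lambda\subset K_{m+1}$
such that, for every grid $\Gamma$ and every $\xi\in K_m$,
\[
F_p\big(\xi;(\Gamma\cap K_{m+1})\cup\Lambda\big)\le(1+\varepsilon)\,F_p(\xi;\Gamma).
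\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the vertex set of a subdivision of $K_{m+1}$ into cubes of diameter
at most $\varepsilon\dist(K_m,\partial K_{m+1})$. Let $(w_x)$ be a splitting of $\xi$ on
$\Gamma$. Put $\tilde x=\xi+t_x(x-\xi)$, where $t_x=1$ if $x\in K_{m+1}$, and otherwise
$t_x\in(0,1)$ is chosen so that $\tilde x\in\partial K_{m+1}$. Let
$s=\sum w_x/t_x\ge1$. The weights $w_x/(s\,t_x)$ split $\xi$ on the points
$\tilde x$, at cost
\[
s^{-1}\sum_xw_x\,t_x^{p-1}\norm{x-\xi}^p\le\sum_xw_x\norm{x-\xi}^p .
\]
Now split each moved point $\tilde x$ on the vertices of a small cube containing
it. These lie within $(1+\varepsilon)\norm{\tilde x-\xi}$ of $\xi$.
\end{proof}

The second lemma plays the role of Pierce's Lemma. Put $\psi_j=\psi(2^{j-1})$ for
$j\ge1$. Condition $(i)$ of Theorem~\ref{thm:rate} is equivalent to
$S_\psi:=\sum_{j\ge1}\psi_j^{-d/p}<\infty$.

\begin{lemma}[Tails]\label{lem:tails}
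Assume $S_\psi<\infty$. For every $t\ge\psi_1^{1/p}$ there are a grid $\Delta_t$ and an
integer $J=J(t)$, with $|\Delta_t|\le S_\psi(3t)^d$, $\conv(\Delta_t)=K_J$ and
$J(t)\to\infty$ as $t\to\infty$, having the following property. If $\Gamma$ is a grid
with $\Delta_t\subset\Gamma\subset K_J$, then
\[
\bar F^p(\xi;\Gamma)\le(4\kappa/t)^p\,|\xi|_\infty^p\,\psi(|\xi|_\infty)
\qquad\text{for all }\xi\notin K_0 .
\]
\end{lemma}

\begin{proof}
The sequence $m_j=t\,\psi_j^{-1/p}$ is non-increasing and tends to $0$. Let $J$ be
the last index with $m_j\ge1$. For $1\le j\le J$, cut $K_j$ into
$\lceil m_j\rceil^d$ equal cubes, and let $\Delta_t$ be the set of all their
vertices. Then $|\Delta_t|\le\sum_{j\le J}(3m_j)^d\le S_\psi(3t)^d$.

Let $\xi\in K_j\setminus K_{j-1}$ with $j\ge1$. If $j\le J$, (P2) gives
$\bar F_p(\xi;\Gamma)\le\kappa2^{j+1}/m_j\le4\kappa|\xi|_\infty/m_j$. If $j>J$, then
$\xi\notin\conv(\Gamma)$ and $m_j<1$, so
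$\bar F_p(\xi;\Gamma)=\dist(\xi,\Gamma)\le2\kappa|\xi|_\infty/m_j$. In both cases we conclude
with $\psi_j\le\psi(|\xi|_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
In Steps 1 to 3 we assume $(i)$ and take $X$ as in $(ii)$. Condition $(i)$ is
unchanged when $\psi(t)$ is replaced by $\psi(ct)$ with $c>0$. By equivalence of
norms we may thus assume that $Y=|X|_\infty^p\psi(|X|_\infty)$ is integrable. Let
$\mu_m$ be the restriction of the law of $X$ to $K_m$.

\smallskip
\noindent{\sc Step 1} (Lower bound, $p\ge1$). We have
$\bar d_{n,p}(X)\ge\bar d_{n,p}(\mu_m)$. Apply Theorem~\ref{thm:known}$(b)$ to $\mu_m$
and let $m\to\infty$. By monotone convergence,
$\liminf_nn^{p/d}\,\bar d^{\,p}_{n,p}(X)\ge(\Qd)^p\normdp h$.

\smallskip
\noindent{\sc Step 2} (Upper bound, $p\ge1$). Fix $m\ge0$ and
$\varepsilon\in(0,\frac12)$, and take $\Lambda$ from Lemma~\ref{lem:confine}. By
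Theorem~\ref{thm:known}$(b)$ there are grids $\Gamma_n$ with
$|\Gamma_n|\le(1-2\varepsilon)n$ and
\[
n^{p/d}\int F^p(\xi;\Gamma_n)\,\mu_m(d\xi)\longrightarrow
(1-2\varepsilon)^{-p/d}(\Qd)^p\normdp{h\mathbf 1_{K_m}} .
\]
Define $t$ by $S_\psi(3t)^d=\varepsilon n$. For large $n$, the grid
$(\Gamma_n\cap K_{m+1})\cup\Lambda\cup\Delta_t$ has at most $n$ points, and its convex hull
is $K_{J(t)}\supset K_{m+1}$. Using Lemma~\ref{lem:confine} on $K_m$ and
Lemma~\ref{lem:tails} outside $K_m$, we obtain
\begin{align*}
\limsup_nn^{p/d}\,\bar d^{\,p}_{n,p}(X)
&\le\frac{(1+\varepsilon)^p}{(1-2\varepsilon)^{p/d}}\,(\Qd)^p\normdp{h\mathbf 1_{K_m}}\\
&\quad+(12\kappa)^p\Big(\frac{S_\psi}\varepsilon\Big)^{p/d}\,
\E\big[Y\mathbf 1_{\{X\notin K_m\}}\big].
\end{align*}
The right side is finite, so $\normdp h<\infty$ by Step~1. Letting $m\to\infty$ and
then $\varepsilon\to0$ proves $(ii)$.

\smallskip
\noindent{\sc Step 3} ($p<1$). Repeat Steps 1 and 2 for $e_{n,p}$, with
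Theorem~\ref{thm:known}$(a)$ and the grid $\Gamma_n\cup\Delta_t$. No confinement is
needed: the distance to this grid is at most $\dist(\xi,\Gamma_n)$ and at most
$\bar F_p(\xi;\Delta_t)$. We get $n^{1/d}e_{n,p}(X)\to\Qv\normdp h^{1/p}<\infty$. Since
$\Qv=\Qd$ and $e_{n+2^d,p}\le\bar d_{n+2^d,p}\le e_{n,p}$ by
Proposition~\ref{prop:small}, $(ii)$ follows.

\smallskip
\noindent{\sc Step 4} (Necessity). Assume that $(i)$ fails, and let
$\Psi(x)=\norm x^p\psi(\norm x)$. Polar integration shows that
$\int_{\norm x>1}\Psi^{-d/p}d\lambda_d=\infty$. For $j\ge1$, choose a bounded Borel set
$A_j\subset\{\norm x>1\}$ with $I_j=\int_{A_j}\Psi^{-d/p}d\lambda_d\ge4^{jd/p}$. The
function $h_j=2^{-j}I_j^{-1}\Psi^{-1-d/p}\mathbf 1_{A_j}$ satisfies
\[
\int h_j\,d\lambda_d\le\int\Psi h_j\,d\lambda_d=2^{-j},\qquad
\normdp{h_j}=2^{-j}I_j^{p/d}\ge2^j .
\]
By Theorem~\ref{thm:known}$(a)$ there is $n_j\ge j$ with
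$n_j^{p/d}e^p_{n_j,p}(h_j\lambda_d)\ge2^{j-1}(\Qv)^p$.

Partition $A_j$ into finitely many pieces of diameter at most $\delta$. Move the
mass of each piece to one of its points at which $\Psi$ is at most its
$h_j$-weighted average over the piece. This changes $e_{n_j,p}^{\min(p,1)}$ by at
most $\delta^{\min(p,1)}$. For small $\delta$ we obtain a finitely supported measure
$\nu_j$ with
\[
\int\Psi\,d\nu_j\le2^{-j},\qquad n_j^{p/d}e^p_{n_j,p}(\nu_j)\ge2^{j-2}(\Qv)^p .
\]
The measure $\nu=\sum_j\nu_j$ has mass at most $1$. Let $X$ have law $\nu/\nu(\R^d)$,
which dominates every $\nu_j$. Then $\E\,\Psi(X)<\infty$ and $h=0$, whereas
$n_j^{1/d}\,\bar d_{n_j,p}(X)\ge n_j^{1/d}e_{n_j,p}(\nu_j)\to\infty$. So $(ii)$ fails.
\end{proof}

\section{Concluding remarks and open questions}

Corollary~\ref{cor} determines the worst-case factor $(\Qd/\Qv)^d$ up to an
absolute constant for $1\le p\le d$. We have not identified that constant. Even
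in the quadratic Euclidean case, we do not know whether Poisson grids are optimal
up to a factor $1+o(1)$ in the number of points.

The best case is less well understood. Theorem~\ref{thm:coef}$(c)$ is only an
upper bound, and we have no matching lower bound for the maximum norm. It would
be interesting to know whether $\Theta\ge d^{1/2-o(1)}$ for every norm and every
$p\ge1$. Proposition~\ref{prop:hat} gives more than this, but only for splittings
induced by triangulations.

\end{document}
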